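\documentclass[letterpaper,11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OLP}{OPT_{LP}(G)}

\title{Approximating Graphic TSP by a Single Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of M\"omke and Svensson that the TSP on
  graphic metrics can be approximated within a factor of $1.461$ of the
  Held-Karp lower bound. The algorithm takes an arbitrary depth-first search
  tree and computes one minimum join in an unweighted auxiliary graph. The
  analysis writes down one fractional join and checks its cuts.

  The proof yields a tour with at most $\OLP+\frac25(n-1)$ edges in every
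  connected $n$-vertex graph $G$, and so it also recovers the ratio $7/5$ of
  Seb\H{o} and Vygen. The only result it quotes is the Edmonds-Johnson theorem
  on joins.
\end{abstract}

\section{Introduction}\label{sec:intro}

The metric traveling salesman problem is a central test case for approximation
algorithms. Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} obtained the
ratio $3/2$ by correcting the parities of a spanning tree, and
Wolsey~\cite{Wol80} showed that this ratio holds against the Held-Karp
relaxation~\cite{HK70}. The integrality gap of the relaxation is conjectured to
be $4/3$, but for general metrics $3/2$ has been improved only by a tiny
constant~\cite{KKO21}.

Much more is known about \emph{graph-TSP}. Here we are given a connected
unweighted graph $G=(V,E)$ and look for a \emph{tour} with as few edges as
possible. A tour is a multiset of edges that connects $V$ and gives every vertex
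even degree; equivalently, it is a closed walk through all vertices.

Oveis Gharan, Saberi and Singh~\cite{OSS11} were the first to beat $3/2$ for
graph-TSP. M\"omke and Svensson~\cite{MS11} then reached
$\frac{14(\sqrt2-1)}{12\sqrt2-13}\approx1.4605$ by letting the parity correction
delete edges. Their proof passes to the $2$-vertex-connected blocks of the
sparse support of an extreme point, grows a depth-first search tree greedily,
selects edges by a minimum cost circulation, bounds its cost by a knapsack
argument, and balances the outcome against Christofides' algorithm.
Mucha~\cite{Muc12} improved the analysis to $13/9$ and dispensed with the last
step; see also \cite[Chapter~12]{TV}. Seb\H{o} and Vygen~\cite{SV14} obtained
$7/5$ by combining the deletion technique with ear-decompositions having few even
ears and with matroid intersection. Recently, Gupta, Sohrabi and
Tun\c{c}el~\cite{GST26} obtained $89/64\approx1.391$. They replace the
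circulation by a degree-bounded join problem. Their analysis keeps the block
reduction, the sparse extreme point and the greedy search, and it combines two
fractional solutions.

\paragraph{Our Results and Overview of Techniques.}
We prove the main theorem of~\cite{MS11} in the following stronger form, where
$\OLP$ is the Held-Karp bound.

\begin{theorem}\label{thm:main}
  Given a connected graph $G$ on $n\ge2$ vertices, one can find in polynomial
  time a tour with at most $\OLP+\frac25(n-1)$ edges. In particular, graph-TSP
  can be approximated within $\frac75<\frac{14(\sqrt2-1)}{12\sqrt2-13}$, also
  with respect to the Held-Karp bound.
\end{theorem}

The ratio is not new; our contribution is the proof. A depth-first search tree
partitions the edges into $n-1$ stars, and every edge set that meets all the
stars is connected. In Section~\ref{sec:framework} we express the two
requirements ``all degrees are even'' and ``every star is met'' as parity
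conditions in an auxiliary graph, so that an ordinary join satisfies both. In
Section~\ref{sec:fractional} we bound the size of a minimum join by an explicit
fractional one. Any connected graph, any depth-first search tree and any feasible
Held-Karp solution will do. There is thus no reduction to blocks, extreme point,
circulation, ear-decomposition or second algorithm, and the linear program
appears only in the analysis.

The closest earlier work is~\cite{GST26}. The stars and their connectivity
property (Lemma~\ref{lem:stars}) appear there, generalizing the pairs of a
tree-edge and a back-edge in~\cite{MS11}. So do the ideas of giving each star its
own vertex, of optimizing deletions and parity correction together, and of
bounding the optimum by fractional joins built from the Held-Karp solution.
Section~\ref{sec:framework} is in essence an unweighted form of their
optimization problem, without degree bounds. Bounding a join by a fractional one
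goes back to Wolsey~\cite{Wol80}, and mixing the tree into it to An, Kleinberg
and Shmoys~\cite{AKS15}. Cuts around a vertex and some of its subtrees, as in
Claim~\ref{claim:sum}, are used in~\cite{MS11,Muc12}. What is new, to our
knowledge, is the fractional join of Section~\ref{sec:fractional} and the
resulting bound for arbitrary search trees.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected graph with $n\ge2$ vertices. We write
$\delta(S)$ for the set of edges with exactly one end in $S$, and $x(F)$ for
$\sum_{e\in F}x_e$.

\paragraph{Held-Karp Relaxation.}
As in~\cite{MS11}, we let $\OLP$ be the optimal value of the linear program
\[
  LP(G):\qquad \min\ x(E)\quad\text{subject to}\quad
  x(\delta(S))\ge2\ \text{ for }\emptyset\ne S\subsetneq V,\qquad x\ge0 .
\]
The edge multiplicities of any tour form a feasible solution, so every tour has
at least $\OLP$ edges. Adding up the constraints for single vertices gives
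$\OLP\ge n$.

\paragraph{Joins.}
Let $H$ be a connected graph and $Q$ a set of an even number of its vertices. A
\emph{$Q$-join} is a set of edges whose odd-degree vertices are exactly those of
$Q$. A \emph{fractional $Q$-join} is a vector $y\ge0$ on the edges of $H$ with
$y(\delta_H(U))\ge1$ for every vertex set $U$ such that $|U\cap Q|$ is odd. We
use the same classical theorem as Wolsey's analysis of Christofides' algorithm.

\begin{theorem}[Edmonds and Johnson~\cite{EJ73}; see
  {\cite[Chapter~29]{Sch03}}]\label{thm:EJ}
  A $Q$-join of minimum cardinality can be found in polynomial time. It has at
  most $y(E(H))$ edges for every fractional $Q$-join $y$.
\end{theorem}

\section{Approximation Framework}\label{sec:framework}

Fix a depth-first search tree $T$ of $G$ with root $r$. Its one property that we
need is that every edge of $G$ joins a vertex to one of its ancestors. Let $V_v$
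consist of $v$ and its descendants. For $w\ne r$, let $p(w)$ be the parent of
$w$, let $t_w=\{p(w),w\}$ be its tree-edge, and define its \emph{star} by
\[
  K_w=\{\text{edges of $G$ between $p(w)$ and $V_w$}\}.
\]
The $n-1$ stars partition $E$, and $t_w$ is the only tree-edge in $K_w$.

\begin{definition}[Auxiliary graph]\label{def:aux}
  The graph $G'=(V',E')$ arises from $G$ by adding, for each $w\neq r$, a new
  vertex $w'$ and, for each edge $e=\{p(w),u\}$ of $K_w$, a \emph{copy}
  $e'=\{w',u\}$. All original edges are kept. The set $Q$ consists of the new
  vertices and of the vertices of $G$ that have an odd number of children in $T$.
\end{definition}

Say that a set $U\subseteq V'$ \emph{splits} a vertex $w\in V\setminus\{r\}$ if
it contains exactly one of $w'$ and $p(w)$. The sum
$\sum_{w\ne r}|U\cap\{w',p(w)\}|$ counts each new vertex in $U$ once, and each
original vertex in $U$ once per child. Hence
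\begin{equation}\label{eq:parity}
  |U\cap Q|\ \equiv\ \text{the number of vertices split by $U$}\pmod 2 .
\end{equation}
Taking $U=V'$ shows that $|Q|$ is even. Also, $G'$ is connected, since $w'$ is
adjacent to $w$.

\begin{theorem}\label{thm:framework}
  Let $J$ be a $Q$-join in $G'$. Replacing each copy $e'\in J$ by its original
  $e$ gives a tour of $G$ with $|J|$ edges, counted with multiplicity.
\end{theorem}

We first isolate the reason for connectivity.

\begin{lemma}\label{lem:stars}
  A multiset $F$ of edges that meets every star connects $V$.
\end{lemma}
\begin{proof}
  We show, from the leaves upwards, that $F$ connects each $V_v$. The set $V_v$
  consists of $v$ and the sets $V_w$ for the children $w$ of $v$. Each $V_w$ is
  connected by induction and is joined to $v$ by an edge of $F\cap K_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
  The replacement merges each $w'$ into $p(w)$. If $v\in V$ has $c$ children,
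  then its degree in $J$ has the parity of $c$, and it absorbs $c$ vertices of
  odd degree. So all degrees become even. Moreover, each $w'$ has odd, hence
  positive, degree in $J$. The resulting multiset therefore meets every star, and
  Lemma~\ref{lem:stars} applies.
\end{proof}

\section{Finding a Fractional Join by the Held-Karp Relaxation}
\label{sec:fractional}

It remains to show that $G'$ has a small $Q$-join. Every new vertex must receive
weight $1$ in a fractional join. We let the Held-Karp solution supply part of
this weight and put the rest on the copy of the tree-edge.

\begin{lemma}\label{lem:fractional}
  For every feasible solution $x$ to $LP(G)$ there is a fractional $Q$-join $y$
  in $G'$ with $y(E')\le x(E)+\frac25(n-1)$.
\end{lemma}

\begin{proof}
  For $w\ne r$, let $O_w=\delta(V_w)\setminus K_w$. These are the edges that pass
  over $p(w)$, from $V_w$ to a proper ancestor of $p(w)$. Put
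  \[
    \rho_w=\min\{x(K_w),\ x(O_w),\ 2\}.
  \]
  By scaling $x$ down on each star, we obtain a vector $z$ with $0\le z\le x$ and
  $z(K_w)=\rho_w$ for all $w\neq r$. We define $y=(a+b)/5$, where
  \begin{align*}
    a_e&=3x_e-2z_e, & a_{e'}&=2z_e && \text{for } e\in E,\\
    b_{t_w}&=1, & b_{t'_w}&=5-2\rho_w && \text{for } w\ne r,
  \end{align*}
  and $b$ is zero on all other edges. Note that $a_e\ge x_e$ and
  $b_{t'_w}\ge1$, and that $a,b\ge0$. We first bound the total weight and then
  check the cuts.

  \begin{claim}\label{claim:sum}
    We have $\sum_{w\ne r}\rho_w\ge2(n-1)-x(E)$.
  \end{claim}
  \begin{proof}[Proof of Claim]
    Fix $v\ne r$, and let $A_v$ be the set of edges from $v$ to its ancestors.
    Let $S$ consist of $v$ and the sets $V_w$ for those children $w$ of $v$ with
    $x(O_w)<x(K_w)$. Then $\delta(S)$ is the disjoint union of $A_v$, the sets
    $O_w$ for these children, and the sets $K_w$ for the other children. Since
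    $r\notin S$,
    \[
      x(A_v)+\sum_{w\text{ child of }v}\min\{x(K_w),x(O_w)\}
      \ =\ x(\delta(S))\ \ge\ 2 .
    \]
    The left-hand side stays at least $2$ when each minimum is capped at $2$, that
    is, replaced by $\rho_w$. Now sum over all $v\ne r$ and use that the sets
    $A_v$ partition $E$.
  \end{proof}

  The claim gives the required bound on the weight:
  \[
    5\,y(E')=3x(E)+\sum_{w\ne r}(6-2\rho_w)\ \le\ 5x(E)+2(n-1).
  \]

  \begin{claim}\label{claim:cuts}
    If $|U\cap Q|$ is odd, then the cut $C=\delta_{G'}(U)$ satisfies
    $a(C)+b(C)\ge5$.
  \end{claim}
  \begin{proof}[Proof of Claim]
    Let $S=U\cap V$, so that the original edges in $C$ are those of $\delta(S)$.
    An edge $e\in K_v$ and its copy differ only in their ends $p(v)$ and $v'$.
    Therefore
    \begin{equation}\label{eq:copies}
      \text{$C$ contains exactly one of $e,e'$ if $v$ is split, and both or
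      neither otherwise.}
    \end{equation}
    By~\eqref{eq:parity} the number of split vertices is odd. Let $w$ be one of
    them.

    If $S=\emptyset$ or $S=V$, then $C$ contains no original edge.
    By~\eqref{eq:copies} it contains the copies of all edges of $K_w$, and their
    weight under $a+b$ is $2\rho_w+(5-2\rho_w)=5$.

    Otherwise $a(C)\ge x(\delta(S))\ge2$, so we are done if $b(C)\ge3$.
    By~\eqref{eq:copies}, each split vertex $v$ contributes at least $1$ to
    $b(C)$, through $t_v$ or $t'_v$. Each unsplit vertex $v$ with
    $t_v\in\delta(S)$ contributes at least $2$, through both. Thus $b(C)\ge3$
    unless $w$ is the only split vertex and $\delta(S)$ contains no tree-edge
    other than $t_w$.

    In this last case $S$ is one of the two components of $T-t_w$, and so
    $\delta(S)=\delta(V_w)=K_w\cup O_w$. The edges of $O_w$ lie in stars of
    unsplit vertices, so $C$ contains their copies as well. Using
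    $a_e+a_{e'}=3x_e$ and $2\rho_w\le x(K_w)+x(O_w)$, we get
    \[
      a(C)\ \ge\ 3x(K_w)-2\rho_w+3x(O_w)\ \ge\ 2x(\delta(V_w))\ \ge\ 4 .
    \]
    The edge $t_w$ gives $b(C)\ge1$.
  \end{proof}

  By Claim~\ref{claim:cuts}, $y$ is a fractional $Q$-join, which proves the lemma.
\end{proof}

\section{The Approximation Algorithm}\label{sec:algorithm}

\begin{algorithm}[h]
\begin{algorithmic}[1]
  \REQUIRE A connected graph $G$.
  \STATE Compute any depth-first search tree $T$, and form $G'$ and $Q$ as in
    Definition~\ref{def:aux}.
  \STATE Compute a $Q$-join $J$ of minimum cardinality in $G'$.
  \STATE Return $J$ with each copy replaced by its original.
\end{algorithmic}
\caption{}\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The graph $G'$ has $2n-1$ vertices and $2|E|$ edges, so
  Algorithm~\ref{alg:main} runs in polynomial time by Theorem~\ref{thm:EJ}. By
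  Theorem~\ref{thm:framework} it returns a tour with $|J|$ edges. Apply
  Lemma~\ref{lem:fractional} to an optimal solution of $LP(G)$. Then
  Theorem~\ref{thm:EJ} and $\OLP\ge n$ give
  \[
    |J|\ \le\ \OLP+\tfrac25(n-1)\ <\ \tfrac75\,\OLP . \qedhere
  \]
\end{proof}

\paragraph{A Tight Example.}
The ratio $7/5$ is exact for Algorithm~\ref{alg:main}. For $k\ge2$, let $T$
consist of a path $w_1,\dots,w_k,v_1,\dots,v_{2k}$, rooted at $w_1$, and a leaf
$u_i$ attached to each $v_i$. Form $G$ by adding the edge $\{v_1,v_{2k}\}$ and
joining each $w_j$ to $u_{2j-1}$ and $u_{2j}$. Then $T$ is a depth-first search
tree of $G$. The paths $v_{2j-1},u_{2j-1},w_j,u_{2j},v_{2j}$, taken in order,
form a Hamiltonian cycle, of length $5k$. For $3\le i\le2k-1$, however, each of
the three edges at $v_i$ is a star by itself, so $v_i$ has degree at least $4$ in
the output. The output therefore has at least $5k+(2k-3)=7k-3$ edges.

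\section{Conclusions}

One depth-first search and one minimum join approximate graph-TSP within $7/5$ of
the Held-Karp bound. The analysis uses one cut inequality per vertex to bound the
weight of a fractional join, and three cases to verify its feasibility.

The example above shows that this algorithm can do better only if the tree is
chosen with care, as it is in the $89/64$-approximation of~\cite{GST26}. It would
be interesting to know whether a ratio below $7/5$ has an equally short proof.

\end{document}
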